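# $G$-trace forms in dimension three, and the Hasse principle over arithmetic function fields

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field of characteristic $\neq2$ and let $G$ be a finite group. A $G$-Galois algebra $L$ over $k$ carries the $G$-invariant form $q_L(x,y)=\mathrm{Tr}_{L/k}(xy)$, its *$G$-trace form*. The algebra has a *self-dual normal basis* exactly when $q_L$ is $G$-isomorphic to the trace form of the split algebra.

Bayer-Fluckiger, Parimala and Serre [BPS 13] proved the Hasse principle for these forms over global fields. In cohomological dimension 1 and 2 they can be studied through the cohomology of $G$; see [BFS 94], [BMPS 04] and [BP 17]. We carry both theories to higher dimension and show where they stop.

Call $G$ *$d$-acyclic* if $H^i(G,\mathbf Z/2)=0$ for $1\le i\le d$. The universal central extension of any finite perfect group is 2-acyclic. For 2-acyclic $G$, let $M$ be the 2-primary part of $H_3(G,\mathbf Z)$. Pulling back the fundamental class of $H^3(G,M)$ attaches to $L$ a class $c(L)\in H^3(k,M)$.

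**Theorem A** – *Suppose that $G$ is 2-acyclic and $\mathrm{cd}_2\,k(\sqrt{-1})\le3$. If $c(L)=c(L')$, and if $q_L$ and $q_{L'}$ become isomorphic over every real closure of $k$, then they are isomorphic over $k$.*

**Corollary** – *If $G$ is 3-acyclic and $\mathrm{cd}_2\,k\le3$, every $G$-Galois algebra over $k$ has a self-dual normal basis.*

**Theorem B** – *Let $F$ be a function field in $r\le2$ variables over a number field $k_0$, and let $G$ be $(r+1)$-acyclic. Two $G$-trace forms over $F$ which become isomorphic after extending the constants to each completion of $k_0$ are isomorphic over $F$.*

**Theorem C** – *The Mathieu group $M_{23}$ is 4-acyclic. For this group the Corollary fails in dimension 4, and Theorem B fails for $r=3$.*

Theorems A and B have versions for every finite group (th. 1.3.2 and th. 1.4.2), in which the hypothesis on $G$ becomes a hypothesis on the pair $(L,L')$. They are proved in §1 from two results:

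- a $G$-trace form is determined by ordinary quadratic forms, namely the twists of the orthogonal representations of $G$ (§2);
- in degrees $\le3$, the first invariant which distinguishes two such twists comes from group cohomology (§3).

The first rests on the induction–restriction theorem of [BPS 13]. In degree 2, the second is a form of the Serre–Fröhlich formula [F 85]. In degree 3 we use the link with codimension two cycles on a classifying space, familiar from [EKLV 98] and [P 08]. The counterexamples are in §4.

*Scope.* For $r=0$, [BPS 13] needs no hypothesis on $G$; for $r=1,2$, ours cannot be lowered by one degree (§4.2). This paper does not settle the other natural problem raised by the odd degree methods of [BFL 90] and [BPS 13]: whether anisotropic involutions of the first kind stay anisotropic over odd degree extensions (see [N 26]).

## §1. Linked algebras and the main theorems

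Write $k_s$ for a separable closure of $k$, $\Gamma$ for its Galois group, and $\varphi_L:\Gamma\to G$ for a homomorphism defining $L$. Let $I^n(k)$ be the powers of the fundamental ideal of the Witt ring $W(k)$. We use the isomorphisms
$$e_n:I^n(k)/I^{n+1}(k)\to H^n(k,\mathbf Z/2)$$
of [OVV 07], and the Arason–Pfister theorem $\bigcap I^n(k)=0$.

### 1.1. The class of a pair of sections

Fix $d\ge1$. Consider an extension of profinite groups
$$1\to N\to\Pi\to\Gamma\to1$$
which has a continuous section, with $N$ finite and $(d-1)$-acyclic. Let $M=M_d(N)$ be the 2-primary part of $H_d(N,\mathbf Z)$. It is a $\Gamma$-module.

Let $A$ be a discrete 2-primary torsion $\Gamma$-module. The groups $H_q(N,\mathbf Z)$ have odd order for $0<q<d$. Hence $H^q(N,A)=0$ in this range, and $H^d(N,A)=\mathrm{Hom}(M,A)$. Inflation is injective, since there is a section. The Hochschild–Serre spectral sequence therefore gives
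$$H^n(\Gamma,A)=H^n(\Pi,A)\qquad(n<d)\tag{1.1.1}$$
and an exact sequence
$$0\to H^d(\Gamma,A)\to H^d(\Pi,A)\to\mathrm{Hom}_\Gamma(M,A)\to0.\tag{1.1.2}$$

Choose $u\in H^d(\Pi,M)$ mapping to the identity of $M$. For continuous sections $s,s'$, put
$$c(s,s')=s'^*u-s^*u\in H^d(k,M).$$
This does not depend on $u$. If $x\in H^d(\Pi,A)$ maps to $f:M\to A$, then $x-f_*u$ comes from $\Gamma$. Hence
$$s'^*x-s^*x=f_*\,c(s,s').\tag{1.1.3}$$

We say that $L$ and $L'$ are *$d$-linked* if there exist such an extension, a continuous homomorphism $\rho:\Pi\to G$ and two sections $s,s'$ with
$$\rho\circ s=\varphi_L,\qquad\rho\circ s'=\varphi_{L'},\qquad c(s,s')=0.$$
This property is preserved by extension of $k$.

*Example 1.* Suppose that $G$ is $(d-1)$-acyclic, and take $\Pi=G\times\Gamma$. Let $s_L=(\varphi_L,\mathrm{id})$, let $s_0$ be the trivial section, and put $c(L)=c(s_0,s_L)$. For $d=3$ this is the class of the Introduction.

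If $c(L)=c(L')$, then $L$ and $L'$ are $d$-linked. If $G$ is $d$-acyclic, then $M=0$, so any two $G$-Galois algebras are $d$-linked.

*Example 2.* Let $G$ be arbitrary, and let $N$ be its smallest normal subgroup of 2-power index. Then $N$ is 1-acyclic. Suppose that $L^N\simeq L'^N$ as $G/N$-Galois algebras. We may then choose $\varphi_L$ and $\varphi_{L'}$ congruent modulo $N$. They define sections $s,s'$ of
$$\Pi=\{(g,\gamma)\in G\times\Gamma:\ gN=\varphi_L(\gamma)N\},$$
and hence a class $c_2\in H^2(k,M_2(N))$. If $c_2=0$, the algebras are 2-linked.

In that case, normalize $u$ by $s^*u=0$, and let $\tilde\Pi$ be the extension of $\Pi$ by $M_2(N)$ with class $u$. Both sections lift to $\tilde\Pi$. The inverse image $\tilde N$ of $N$ is central over $N$, and there is Ganea's exact sequence
$$M_2(N)\otimes H_1(\tilde N)\to H_2(\tilde N)\to H_2(N)\to M_2(N)\to H_1(\tilde N)\to H_1(N).$$
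Its third arrow is bijective on 2-primary parts, so $\tilde N$ is 2-acyclic. The lifted sections thus define a class $c_3\in H^3(k,M_3(\tilde N))$. If $c_3=0$ for some choice of lifts, the algebras are 3-linked.

### 1.2. Twists

A *$G$-quadratic space* is a finite dimensional $k[G]$-module $V$ with a nondegenerate invariant symmetric bilinear form $q$. The form $q$ and the multiplication of $L$ define a pairing
$$m:(V\otimes L)\times(V\otimes L)\to L.$$
On $V_L=(V\otimes L)^G$ it takes values in $k$. The quadratic space $V_L$ is the Galois twist of $V$ by $\varphi_L$. If $V$ is defined over an extension $K$ of $k$, we write $V_L$ for its twist by $K\otimes L$.

The next two statements are proved in §2 and §3.

**Theorem 1.2.1** – *We have $q_L\simeq_Gq_{L'}$ if and only if $V_L\simeq V_{L'}$ for every finite separable extension $K/k$ and every $G$-quadratic space $V$ over $K$.*

**Theorem 1.2.2** – *If $d\le3$ and $L,L'$ are $d$-linked, then $V_{L'}-V_L\in I^{d+1}(k)$ for every $G$-quadratic space $V$ over $k$.*

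### 1.3. Fields of dimension at most three

**Lemma 1.3.1** – *If $\mathrm{cd}_2\,K(\sqrt{-1})\le d$, an element of $I^{d+1}(K)$ whose signatures all vanish is zero.*

*Proof.* If $-1$ is a square, then $I^{d+1}(K)=0$. Otherwise, the exact sequence of the quadratic extension $K(\sqrt{-1})/K$ shows that cup product with $(-1)$ is injective on $H^n(K,\mathbf Z/2)$ for $n>d$. So multiplication by 2 maps $I^n/I^{n+1}$ injectively into $I^{n+1}/I^{n+2}$ for $n>d$, and $I^{d+1}(K)$ has no 2-torsion. By Pfister's theorem, an element with zero signatures is killed by a power of 2.

**Theorem 1.3.2** – *Let $G$ be any finite group, let $d\le3$, and suppose that $\mathrm{cd}_2\,k(\sqrt{-1})\le d$. If $L$ and $L'$ are $d$-linked, and if $q_L$ and $q_{L'}$ become isomorphic over every real closure of $k$, then $q_L\simeq_Gq_{L'}$.*

*Proof.* Let $V$ be a $G$-quadratic space over a finite separable extension $K$ of $k$. By th. 1.2.2, the class $w=V_{L'}-V_L$ lies in $I^{d+1}(K)$.

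A real closure of $K$ is also one of $k$. The direct implication of th. 1.2.1, applied over these real closures, shows that all signatures of $w$ vanish. By lemma 1.3.1, $w=0$. The spaces $V_L$ and $V_{L'}$ have the same dimension, so they are isomorphic. Now apply th. 1.2.1.

With Example 1, this proves Theorem A and its Corollary. The Corollary applies, for instance, to $M_{23}$, and to $\mathrm{SL}_2(\mathbf F_{2^n})$ for $n\ge4$; the latter group is $(n-1)$-acyclic by [Q 72].

### 1.4. The Hasse principle

Let $F$ be a function field in $r$ variables over a number field $k_0$, with $k_0$ algebraically closed in $F$. For a place $v$ of $k_0$, let $F_v$ be the field of fractions of $F\otimes_{k_0}k_{0,v}$.

We use the theorem of Kato ($r=1$, [K 86]) and Jannsen (all $r$, [J 16]): the map
$$H^{r+2}(F,\mathbf Z/2)\to\prod_vH^{r+2}(F_v,\mathbf Z/2)$$
is injective. It has the following standard consequence, due for $r=1$ to Colliot-Thélène (appendix to [K 86]).

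**Lemma 1.4.1** – *The map $I^{r+2}(F)\to\prod_vW(F_v)$ is injective.*

*Proof.* Let $w=\langle a_1,\dots,a_m\rangle$ be in the kernel. By the theorem just quoted, $w\in I^{r+3}(F)$. Since $\mathrm{cd}_2F(\sqrt{-1})\le r+2$, lemma 1.3.1 reduces us to showing that the signatures of $w$ vanish.

An ordering of $F$ determines a real place $v$ of $k_0$. Choose a smooth affine model of $F$ on which the $a_i$ are units. By the Artin–Lang theorem, it has a $k_{0,v}$-point at which the $a_i$ have the same signs as for this ordering. Since $w$ vanishes over $F_v$, so does its specialization at that point. The signature is therefore zero.

**Theorem 1.4.2** – *Let $G$ be any finite group and let $r\le2$. Let $L,L'$ be $(r+1)$-linked $G$-Galois algebras over $F$. If $q_L$ and $q_{L'}$ become isomorphic over every $F_v$, they are isomorphic over $F$.*

*Proof.* Let $V$ be a $G$-quadratic space over a finite extension $K$ of $F$. By th. 1.2.2, the class $V_{L'}-V_L$ lies in $I^{r+2}(K)$.

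The field $K$ is a function field over a number field, and each of its fields $K_w$ is a finite extension of some $F_v$. By hypothesis and th. 1.2.1, the class $V_{L'}-V_L$ vanishes over every $K_w$. It is therefore zero, by lemma 1.4.1. We conclude with th. 1.2.1.

With Example 1, this proves Theorem B.

## §2. Detecting a $G$-trace form

Let $S$ be a 2-Sylow subgroup of $G$.

### 2.1. Restriction to $S$

We need the following three results.

(i) $G$-quadratic spaces which become isomorphic over an odd degree extension are isomorphic ([BFL 90, th. 4.1]).

(ii) After a suitable odd degree extension, $q_L$ is induced from an $S$-quadratic space ([BFS 94, prop. 2.1.1]).

(iii) Two $G$-quadratic spaces induced from $S$ are isomorphic if their restrictions to $S$ are isomorphic ([BPS 13, th. 1.1.2]).

**Proposition 2.1.1** – *If $q_L\simeq_Sq_{L'}$, then $q_L\simeq_Gq_{L'}$.*

*Proof.* Apply (ii) twice, to get an odd degree extension over which both forms are induced. Then apply (iii) and (i). This is the reduction used in [BPS 13, §1.3].

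### 2.2. Quadratic spaces for a 2-group

**Proposition 2.2.1** – *Let $E,E'$ be $S$-quadratic spaces over $k$ which are isomorphic as $k[S]$-modules. Suppose that, for every finite separable $K/k$ and every $S$-quadratic space $W$ over $K$, the quadratic spaces $(W\otimes_kE)^S$ and $(W\otimes_kE')^S$ are isomorphic. Then $E\simeq_SE'$.*

*Proof.* The algebra $k[S]$ is separable. We treat its factors under the involution $g\mapsto g^{-1}$ one at a time. On a pair of simple factors exchanged by the involution, both spaces are hyperbolic, hence isomorphic.

Consider a stable simple factor, with simple module $P$. Let $K$ be the subfield of its center fixed by the involution. The corresponding components of $E$ and $E'$ are the transfers, by $\mathrm{Tr}_{K/k}$, of $S$-quadratic spaces over $K$. These spaces are the $P$-isotypic components of $K\otimes E$ and $K\otimes E'$. We may therefore assume that $K=k$ and that $E,E'$ are $P$-isotypic.

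Put $D=\mathrm{End}_S(P)$. Since $P$ is self-dual, it has a nondegenerate invariant form $b$ which is symmetric or alternating. Take $b$ symmetric if possible, and let $\theta$ be its adjoint involution on $D$.

*Suppose that $b$ is alternating.* A nonzero $\theta$-skew element of $D$ would give an invariant symmetric form on $P$. So $\theta$ is the identity, and $D=k$. Then $E$ is the tensor product of $(P,b)$ with an alternating space, and is determined by its dimension.

*Suppose that $b$ is symmetric.* By Morita equivalence, $E$ is determined by the hermitian form $h(f,g)=f^*g$ on $\mathrm{Hom}_S(P,E)$, with values in $(D,\theta)$. We claim that $(D,\theta)$ is one of the following:

- the field $k$;
- a quadratic field with its conjugation;
- a quaternion algebra with its canonical involution.

This is clear if $D$ is commutative, which is always so in positive characteristic. In characteristic zero, Roquette's theorem [R 58] says that an irreducible character of a 2-group has Schur index at most 2 over $\mathbf Q$, with equality only if its representation has an invariant alternating form.

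So if $D$ is not commutative, it is a quaternion algebra with center $k$. Over $k_s$ we have $P=P_0\otimes k_s^2$ and $b=b_0\otimes b_1$, with $b_0$ alternating. Hence $b_1$ is alternating, and $\theta$ is the canonical involution. This proves the claim.

In all three cases, $h$ is determined by the $k$-quadratic form $f\mapsto h(f,f)$ (Jacobson's theorem, [S 85, chap. 10, §1]). Now $b$ identifies $(P\otimes E)^S$ with $\mathrm{Hom}_S(P,E)$, and the tensor product form becomes
$$f\mapsto\mathrm{Tr}(f^*f)=\dim_k(P)\,h(f,f).$$
The integer $\dim_kP$ is a power of 2, so it is invertible in $k$. The hypothesis for $W=P$ therefore gives $E\simeq_SE'$.

### 2.3. Proof of theorem 1.2.1

Let $V$ be a $G$-quadratic space over $K$; we extend the scalars of $L$ to $K$. Since $V\otimes L$ is a free $K[G]$-module, every invariant element has the form $\nu x$, with $\nu=\sum_gg$. For invariant $y$,
$$m(\nu x,y)=\mathrm{Tr}_{L/K}\,m(x,y)=(q\otimes q_L)(x,y).$$
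Thus $V_L$ depends only on $V$ and on the $G$-quadratic space $(L,q_L)$. This proves the direct implication, even if the characteristic divides $|G|$.

For the converse, let $W$ be an $S$-quadratic space over $K$, and put $V=\mathrm{Ind}_S^GW$. Projection on the component $W$ identifies $V_L$ with $(W\otimes L)^S$, equipped with the form $\mathrm{Tr}_{L^S/K}\circ m$. The tensor product form on the same space is
$$\mathrm{Tr}_{L/K}\circ m=|S|\cdot\mathrm{Tr}_{L^S/K}\circ m.$$
So $V_L\simeq V_{L'}$ implies $(W\otimes L)^S\simeq(W\otimes L')^S$.

The $k[S]$-modules $L$ and $L'$ are free of the same rank. Prop. 2.2.1 gives $q_L\simeq_Sq_{L'}$, and prop. 2.1.1 completes the proof.

## §3. The invariants of degree at most three

Let $d\le3$. Fix an extension $\Pi$ as in §1.1, a section $s$, a quadratic space $V$ over $k$, and a continuous homomorphism $\rho:\Pi\to\mathrm O(V)(k)$. For any section $t$, let $V_t$ be the twist of $V$ by $\rho\circ t$. Put
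$$A_1=A_2=\mathbf Z/2,\qquad A_3=\mathbf Q_2/\mathbf Z_2(2).$$
For every field $K$ containing $k$, the map $H^n(K,\mathbf Z/2)\to H^n(K,A_n)$ is injective; for $n=3$ this follows from the Merkurjev–Suslin theorem [MS 82]. We regard $e_n$ as taking values in $H^n(K,A_n)$.

### 3.1. A classifying variety

Through $s$, the group $\Gamma$ acts on $N$. This defines a finite étale $k$-group $H$ with $H(k_s)=N$, and we have $\Pi=N\rtimes\Gamma$.

Let $R$ be the sum of three copies of the regular representation of $H$, and let $U\subset R$ be the open set on which $H$ acts freely. Its complement has codimension at least 3. The quotient $X=U/H$ is a smooth variety, and $\bar U=U\otimes k_s$ is a Galois pro-étale covering of $X$ with group $\Pi$.

By purity, $H^q(\bar U,A_n)=0$ for $1\le q\le3$. Hence
$$H^n(\Pi,A_n)=H^n(X,A_n)\qquad(n\le3).\tag{3.1.1}$$

For a section $t$, the quotient $U_t=\bar U/t(\Gamma)$ is a finite étale covering of $X$. By Hilbert's Theorem 90, it is open in an affine space over $k$. Its function field $K_t$ is therefore purely transcendental over $k$. The map
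$$H^n(\Pi,A_n)\to H^n(K_t,A_n)$$
is $t^*$ followed by extension of scalars.

Finally, $\rho$ defines a quadratic bundle $\mathcal V$ on $X$, whose pull-back to $K_t$ is $V_t\otimes K_t$.

### 3.2. Unramified classes

**Proposition 3.2.1** – *For $n\le3$, every class of $H^n(k(X),A_n)$ whose residues vanish at all codimension one points of $X$ comes from $H^n(\Pi,A_n)$.*

*Proof.* We use the Bloch–Ogus spectral sequence ([BO 74], [CHK 97])
$$E_2^{p,q}=H^p(X,\mathcal H^q(A_n))\ \Longrightarrow\ H^{p+q}(X,A_n).$$
The classes in question form the group $E_2^{0,n}$, and $E_2^{p,q}=0$ for $p>q$.

For $n\le2$, no nonzero differential leaves $E_2^{0,n}$. For $n=3$, the only possible one has target
$$E_2^{2,2}=\mathrm{CH}^2(X)\otimes\mathbf Q_2/\mathbf Z_2.$$
We have $\mathrm{CH}^2(U)=0$, and $U\to X$ is finite étale of degree $|N|$. So $|N|$ kills $\mathrm{CH}^2(X)$, and the tensor product is zero.

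Thus $H^n(X,A_n)\to E_2^{0,n}$ is onto in all cases. We conclude by (3.1.1).

### 3.3. The formula

**Theorem 3.3.1** – *There is a $\Gamma$-homomorphism $f_V:M\to A_d$ such that, for every section $s'$,*
$$V_{s'}-V_s\in I^d(k)\qquad\text{and}\qquad e_d(V_{s'}-V_s)=(f_V)_*\,c(s,s').$$

*Proof.* Let $w\in I(k(X))$ be the generic fibre of $\mathcal V$ minus the constant form $V_s$. It vanishes over $K_s$, and it becomes $V_{s'}-V_s$ over $K_{s'}$.

Suppose that $w\in I^n(k(X))$, with $1\le n\le d$. Since $\mathcal V$ is nondegenerate on $X$, the second residues of $w$ vanish at all codimension one points. The maps $e_n$ commute with residues, so $e_n(w)$ is unramified on $X$.

By prop. 3.2.1, $e_n(w)$ comes from some $x_n\in H^n(\Pi,A_n)$. The class $s^*x_n$ vanishes over the purely transcendental extension $K_s$. Hence $s^*x_n=0$.

If $n<d$, then (1.1.1) gives $x_n=0$, so $w\in I^{n+1}(k(X))$. By induction, $w\in I^d(k(X))$.

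Let $f_V$ be the image of $x_d$ in $\mathrm{Hom}_\Gamma(M,A_d)$. It does not depend on $s'$. Over $K_{s'}$, the class $V_{s'}-V_s$ lies in $I^d$. By (1.1.3), its invariant $e_d$ is the image of
$$s'^*x_d=s'^*x_d-s^*x_d=(f_V)_*\,c(s,s').$$

Galois cohomology injects under the purely transcendental extension $K_{s'}/k$. Applying this successively to $e_1,\dots,e_d$ shows that both assertions already hold over $k$.

When $c(s,s')=0$, we get $V_{s'}-V_s\in I^{d+1}(k)$. This proves th. 1.2.2.

*Remark.* Theorem A can now be made into a necessary and sufficient criterion. Apply th. 3.3.1 to $\Pi=G\times\Gamma$ and $s=s_0$. It gives
$$e_3(V_L-V)=(f_V)_*\,c(L),$$
with $f_V$ independent of $L$. So, under the hypotheses of Theorem A on $G$ and $k$, we have $q_L\simeq_Gq_{L'}$ if and only if the following two conditions hold:

- the two forms agree over every real closure of $k$;
- $(f_V)_*c(L)=(f_V)_*c(L')$ for every $G$-quadratic space $V$ over a finite separable extension of $k$.

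The proof is that of th. 1.3.2.

## §4. Counterexamples

### 4.1. Algebras governed by a Pfister form

Let $E\simeq(\mathbf Z/2)^n$ be a subgroup of $G$, with $n\ge1$. Assume that:

(a) the normalizer of $E$ is transitive on the nontrivial characters of $E$;

(b) there is a $G$-set $\Omega$ on which $E$ has one regular orbit and fixes all the other points.

Suppose that $\sqrt{-1}\in k$, and let $a_1,\dots,a_n\in k^\times$. Let $L$ be the $G$-Galois algebra induced from the $E$-Galois algebra
$$k[x_1,\dots,x_n]/(x_1^2-a_1,\dots,x_n^2-a_n).$$
Put $\pi=\langle1,a_1\rangle\otimes\dots\otimes\langle1,a_n\rangle$.

**Proposition 4.1.1** – *The algebra $L$ has a self-dual normal basis if and only if $\pi$ is hyperbolic.*

*Proof.* Let $V$ be a $G$-quadratic space over an extension $K$ of $k$. It is the orthogonal sum of its eigenspaces $V^\lambda$ under $E$. Twisting multiplies the form on $V^\lambda$ by the product $a_\lambda$ of the $a_i$ corresponding to $\lambda$.

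By (a), the $V^\lambda$ with $\lambda\ne1$ are all isometric to one quadratic space $B$. Since $2=0$ in $W(K)$, we get
$$V_L-V=B\cdot\sum_\lambda\big(\langle a_\lambda\rangle-\langle1\rangle\big)=B\cdot\pi.$$

If $\pi$ is hyperbolic, th. 1.2.1 shows that $L$ has the trace form of the split algebra. Conversely, take for $V$ the permutation space of $\Omega$. By (b), $B$ has dimension one. So $V_L\simeq V$ forces $\pi=0$ in $W(k)$.

Conditions (a) and (b) hold in the following cases (see [ATLAS]).

- $G=\mathrm{SL}_2(\mathbf F_{2^n})$, with $E$ the upper unitriangular subgroup and $\Omega$ the projective line.
- $G=M_{23}$, with $n=4$ and $\Omega$ the set of 23 points. The stabilizer of a block of the Steiner system is $2^4{:}A_7$. Its normal subgroup $E=2^4$ fixes the 7 points of the block and is regular on the other 16. The group $A_7$ is transitive on the 15 nontrivial characters of $E$.

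### 4.2. Failure of the Hasse principle

We adapt an example of Witt [W 35]. Let $k_0=\mathbf Q(\sqrt{-1})$. Choose a quaternion algebra $Q_0$ over $k_0$ ramified at exactly four places, and a quaternion algebra $Q=(a_1,a_2)$ ramified at exactly two of those four.

Let $F_0$ be the function field of the conic of $Q_0$. The kernel of $\mathrm{Br}(k_0)\to\mathrm{Br}(F_0)$ is $\{0,Q_0\}$, so $Q$ is not split by $F_0$. At each place $v$, the algebra $Q$ is either split or isomorphic to $Q_0$. So it is split by every $(F_0)_v$.

For $n\ge2$, let $F=F_0(a_3,\dots,a_n)$, where $a_3,\dots,a_n$ are indeterminates. This is a function field in $n-1$ variables over $k_0$. The form $\pi$ is anisotropic over $F$ and hyperbolic over every $F_v$. Prop. 4.1.1 now gives:

**Proposition 4.2.1** – *If $G$ satisfies* (a) *and* (b) *with $n\ge2$, there is a $G$-Galois algebra over $F$ which has a self-dual normal basis over every $F_v$, but not over $F$.*

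The group $\mathrm{SL}_2(\mathbf F_4)$ is perfect, hence 1-acyclic. The group $\mathrm{SL}_2(\mathbf F_8)$ is perfect with trivial Schur multiplier, hence 2-acyclic. So for $r=1$ and $r=2$, the hypothesis "$(r+1)$-acyclic" in Theorem B cannot be replaced by "$r$-acyclic".

### 4.3. Proof of Theorem C

Milgram [M 00] proved that $H_i(M_{23},\mathbf Z)=0$ for $1\le i\le4$. Hence $M_{23}$ is 4-acyclic, and any two $M_{23}$-Galois algebras are 4-linked.

Take $k=\mathbf C(a_1,\dots,a_4)$, where the $a_i$ are indeterminates. This field has cohomological dimension 4, and $\pi$ is anisotropic over it. By prop. 4.1.1, the corresponding $M_{23}$-Galois algebra has no self-dual normal basis. So the Corollary, and th. 1.3.2, fail for $d=4$.

Prop. 4.2.1 with $n=4$ shows that Theorem B, and th. 1.4.2, fail for $r=3$. This completes the proof.

*Remark.* For the algebra $L$ over $\mathbf C(a_1,\dots,a_4)$, we have $\varphi_L^*x=0$ for every class $x$ of positive degree in the cohomology of $M_{23}$ with finite trivial coefficients. Indeed, there are no nonzero such classes in degrees 1 to 4, and the field has no cohomology in higher degrees. Yet the permutation space of degree 23 has $e_4(V_L-V)\ne0$. So the formula of th. 3.3.1 has no analogue in degree 4.

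*Question.* Is there an integer $d$ such that, for every $d$-acyclic finite group $G$, all $G$-Galois algebras over fields with $\mathrm{cd}_2\le4$ have a self-dual normal basis?
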